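\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}

\title{Sharp bounds for automorphisms of very general blow ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a normal projective variety of dimension $\geq 2$ which is not a rational surface. We show that the blow up of $X$ at more than $\max(\dim\Aut^0(X),1)$ very general points has no nontrivial automorphism, apart from one explicit exception, and that this bound is optimal. Sarkar had proved this for sufficiently many points. We extend his theorem to pseudoautomorphisms when $X$ is not rationally connected, and to rational surfaces with a smooth anticanonical curve. For an arbitrary rational surface we exclude all nontrivial automorphisms of zero entropy.
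\end{abstract}
\maketitle

\section{Introduction}
All varieties are defined over $\mathbb{C}$. Blowing up very general points of a projective variety $X$ tends to destroy its symmetries. It can also create new ones, because an automorphism of the blow up need not preserve the exceptional divisors. The Bertini involution on the blow up of $\PP^2$ at eight points is the classical example.

For $\PP^2$, Hirschowitz \cite{Hi} and Koitabashi \cite{Koi} showed that no automorphism is left once nine or more very general points are blown up. Gachet \cite{Ga} showed that the blow up of $\PP^3$ at eight very general points has no nontrivial pseudoautomorphism. Blow ups of certain surfaces at one very general point are treated in \cite[\S4]{LL}. The general result is due to Sarkar \cite[Theorem A]{Sa}: if $\dim X\geq 2$ and $X$ is not a rational surface, then the blow up of $X$ at $r\gg0$ very general points has trivial automorphism group. He expects the same for rational surfaces.

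Our main result is the optimal form of Sarkar's theorem.

\begin{maintheorem}\label{A}
Let $X$ be a projective variety of dimension $n\geq 2$ which is not a rational surface, let $X^\nu$ be its normalization, and let $d=\dim\Aut^0(X^\nu)$. If
\[
r>\max(d,1),
\]
then the blow up of $X$ at $r$ very general points has no nontrivial automorphism, unless $r=2$ and $X^\nu$ is the symmetric square of an elliptic curve.

The symmetric square is a true exception. Moreover, for every $n\geq2$ and $d\geq 0$ there is a smooth $X$ as above whose blow up at $\max(d,1)$ general points has an involution.
\end{maintheorem}

For instance, two points suffice whenever $X^\nu$ has no vector fields. In dimension $\geq3$ and for non-uniruled surfaces, the proof in \cite{Sa} gives the bound $r>\dim\Aut^0(X_0)$, where $X_0$ is a suitable blow down of $X$. This can be much larger than ours: for the blow up of $\PP^n$ at $n+2$ general points, $n\geq 3$, it asks for $(n+1)^2$ points instead of two. For ruled surfaces the bound in \cite{Sa} is not explicit.

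Our proof does not contract any divisor, so it also applies to pseudoautomorphisms, that is, birational self-maps which are isomorphisms in codimension one.

\begin{maintheorem}\label{B}
Let $X$ be a normal projective variety of dimension $\geq2$ and let $d=\dim\Aut^0(X)$. The blow up of $X$ at $r$ very general points has no nontrivial pseudoautomorphism in each of the following cases.
\begin{enumerate}
\item $X$ is not covered by rational hypersurfaces (for example, $X$ is not uniruled), and $r>\max(d,1)$.
\item $X$ is not rationally connected, and $r\gg0$.
\end{enumerate}
\end{maintheorem}

For rational surfaces we prove the following. Recall that an automorphism of such a surface has positive entropy when its action on the Picard group has spectral radius $>1$.

\begin{maintheorem}\label{C}
Let $X$ be a smooth projective rational surface of Picard rank $\rho$, let $d=\dim\Aut^0(X)$, and let $Y$ be the blow up of $X$ at $r$ very general points.
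\begin{enumerate}
\item If $r\geq 3\rho+2d+14$, then every nontrivial automorphism of $Y$ has positive entropy. In particular $\Aut(Y)$ is torsion free.
\item If $|-K_X|$ contains a smooth irreducible curve and $r\geq\max(K_X^2,\,d+1,\,2)$, then $Y$ has no nontrivial automorphism.
\end{enumerate}
\end{maintheorem}

Part (2) covers weak del Pezzo surfaces, rational elliptic surfaces with a section, and blow ups of $\PP^2$ at arbitrary points of a smooth cubic. For a del Pezzo surface of degree $\geq2$ the condition reads $r\geq K_X^2$, which is optimal because of the Bertini involution. We do not settle Sarkar's expectation in full. What remains open is to exclude automorphisms of positive entropy when $|-K_X|$ has no smooth irreducible member.

To prove Theorems \ref{A} and \ref{B}, we differentiate a symmetry with respect to one of the points blown up. This produces rational vector fields on $X$ that have controlled poles and vanish at the other points, and we count them. From \cite{Sa} we take the lemma on $(-1)$-hypersurfaces and the division into cases, and Lemma \ref{fixed} is a variant of \cite[Theorem 3.1]{Sa}. Part (1) of Theorem \ref{C} uses the action on $H^1(Y,T_Y)$, which is studied in \cite{Gr1}. Part (2) builds on the classical method of restricting divisors to an elliptic curve through the points \cite{Gi,Hi}. An application is given in \S\ref{application}.

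\section{Notation and preliminaries}
\begin{itemize}
\item Unless stated otherwise, $X$ is a normal projective variety of dimension $n\geq2$. We write $T_X$ for the dual of $\Omega_X$, and $d=h^0(X,T_X)=\dim\Aut^0(X)$.

\item $U_r\subset X^r$ is the set of $r$-tuples of distinct smooth points. For $p=(p_1,\dots,p_r)\in U_r$, the blow up of $X$ at these points is $Y=Y_p$, with exceptional divisors $E_1,\dots,E_r$. They form a family $\mathcal{Y}\to U_r$ with divisors $\mathcal{E}_1,\dots,\mathcal{E}_r$. \emph{Very general} means outside a countable union of proper closed subsets.

\item We identify prime divisors of $X$ with their strict transforms. We also identify rational vector fields and birational self-maps on $X$ with those on $Y$. A rational vector field which is regular along every prime divisor through a point is a section of $T_X$ near that point. A vector field which is regular near $p_i$ is regular along $E_i$ if it vanishes at $p_i$, and otherwise has a simple pole along $E_i$.

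\item $X$ is \emph{covered by rational hypersurfaces} if there is an algebraic family of prime divisors of $X$, each birational to $\PP^{n-1}$, whose union is dense.

\item We will work with symmetries that vary with the points.
\begin{definition}
A \emph{family of symmetries} consists of an irreducible variety $B$, an \'etale morphism $B\to U_r$, and a birational self-map $\Phi$ of $\mathcal{Y}_B=\mathcal{Y}\times_{U_r}B$ over $B$. We require $\Phi$ to be an isomorphism between open subsets whose complements have codimension $\geq2$ in every fibre.
\end{definition}
For $b\in B$ with image $p$, we get a pseudoautomorphism $\varphi_b$ of $Y_p$. The family is \emph{trivial} if $\Phi=\id$. We shrink $B$ without comment.

\begin{lemma}\label{spread}
Suppose that the set of $p$ for which $Y_p$ has a nontrivial pseudoautomorphism is not contained in a countable union of proper closed subsets. Then there is a nontrivial family of symmetries. The same holds for automorphisms and for involutions, with all $\varphi_b$ of the same kind.
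\end{lemma}
\begin{proof}
Let $k\subset\mathbb{C}$ be a countable algebraically closed field of definition of $X$. Choose $p$ in the given set, outside all proper closed subsets of $X^r$ defined over $k$. The given self-map of $Y_p$ is defined over a finitely generated extension of $k(p)$, which is the function field of a $k$-variety $B'$ dominating $U_r$. Spread the map out over an open subset of $B'$ and extend scalars to $\mathbb{C}$. Take for $B$ a suitable open subset of a general complete intersection of dimension $nr$ in $B'$.
\end{proof}

\item Vector fields will be counted with the following lemma.
\begin{lemma}\label{count}
Let $W$ be a finite dimensional space of rational vector fields on $X$, and let $x_1,\dots,x_k\in X$ be general. Let $W'\subset W$ be the subspace of fields vanishing at all $x_j$, and let $e$ be the dimension of the span of their values at a general point. Then $\dim W\geq ke+\dim W'$. In particular, $\dim W\geq n(k+1)$ if $e=n$.
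\end{lemma}
\begin{proof}
Let $W_j$ be the subspace of fields vanishing at $x_1,\dots,x_j$. The space $W_{j-1}$ contains $W'$, and $x_j$ is general with respect to $W_{j-1}$. So evaluation at $x_j$ has rank $\geq e$ on $W_{j-1}$, that is, $\dim W_{j-1}-\dim W_j\geq e$.
\end{proof}
\end{itemize}

\section{An auxiliary result}
Fix a family of symmetries. For each $i$, the fibres of $\Phi(\mathcal{E}_i)$ are the divisors $\varphi_b(E_i)$, and there are three possibilities:
\begin{enumerate}
\item[(i)] $\varphi_b(E_i)=E_j$ for some $j$ independent of $b$;
\item[(ii)] $\varphi_b(E_i)$ is a prime divisor of $X$ independent of $b$;
\item[(iii)] the $\varphi_b(E_i)$ are prime divisors of $X$ whose union is dense.
\end{enumerate}
In case (iii) we say that $E_i$ \emph{moves} under $\Phi$. Then $X$ is covered by rational hypersurfaces.

\begin{theorem}\label{aux}
Suppose that no $E_i$ moves under $\Phi$ or under $\Phi^{-1}$. If $r>\max(d,1)$, then the family is trivial.
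\end{theorem}

We need two lemmas, which hold for any family. Let $b\in B$ and $\varphi=\varphi_b$. Extend $u\in T_bB$ to a local vector field on $B$, and view it as a vector field on $X\times B$ by means of the product structure. Then $\Phi_*u-u$ is tangent to the fibres over $B$. Its restriction to the fibre over $b$ is a rational vector field on $X$, namely
\[
\xi_u=(\partial_u\varphi_b)\circ\varphi^{-1}.
\]
It depends linearly on $u\in T_bB=\bigoplus_iT_{p_i}X$.

\begin{lemma}\label{poles}
Let $v\in T_{p_i}X\subset T_bB$, and let $\tilde v$ be a vector field near $p_i$ with value $v$ at $p_i$.
\begin{enumerate}
\item $\xi_v$ is regular along every prime divisor of $Y$ other than $E_i$ and $\varphi(E_i)$.
\item If $\varphi(E_i)\neq E_i$, then $\xi_v-\tilde v$ is regular along $E_i$, and $\xi_v+\varphi_*\tilde v$ is regular along $\varphi(E_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
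Let $u$ be the local vector field on $B$ which is $\tilde v$ in the $i$-th coordinate and zero in the others. On $X\times B$, the field $u$ is tangent to the section $p_j$ for $j\neq i$, and $u+\tilde v$ is tangent to the section $p_i$. So on $\mathcal{Y}_B$ the field $u$ is regular away from $\mathcal{E}_i$, and $u+\tilde v$ is regular near $\mathcal{E}_i$. Both $\Phi$ and $\Phi^{-1}$ are local isomorphisms at the generic point of every prime divisor of $Y$. Hence $\Phi_*u$ is regular at all these points except that of $\varphi(E_i)$, where $\Phi_*u+\Phi_*\tilde v$ is regular. Both statements follow.
\end{proof}

\begin{lemma}\label{fixed}
If $\varphi_b(E_i)=E_i$ for all $i$ and $b$, and $r>d$, then the family is trivial.
\end{lemma}
\begin{proof}
By Lemma \ref{poles}(1), every $\xi_u$ lies in $H^0(X,T_X)$. Consider the rational map from $B$ to the Hilbert scheme of $X\times X$ which sends $b$ to the graph of $\varphi_b$. The normal sheaf of the graph is torsion free, so at a general $b$ the differential of this map kills every $u$ with $\xi_u=0$. Thus the differential has rank $\leq d$, and a general $b$ lies on an irreducible subvariety $B_0$ of dimension $\geq nr-d$ on which $\varphi_b$ is a constant map $\psi$.

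Since $nr-d>(n-1)r$, some projection $p_i\colon B_0\to X$ is dominant. So for a general $x\in X$, the map $\psi$ preserves the exceptional divisor of the blow up of $x$. As $\psi$ is a local isomorphism at $x$, this means that $\psi(x)=x$. Hence $\psi=\id$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{aux}]
By Lemma \ref{fixed} it is enough to derive a contradiction from $\varphi(E_1)\neq E_1$. Take $b$ general, and let $v$ range over $T_{p_1}X$. We will show that $d\geq n(r-1)$. This is absurd, since $n(r-1)\geq 2r-2\geq r>d$.

Suppose first that $\varphi(E_1)=E_j$ with $j\neq1$. By Lemma \ref{poles}, $\xi_v$ lies in $H^0(X,T_X)$, has value $v$ at $p_1$, and vanishes at the $r-2$ points $p_k$ with $k\neq 1,j$. Lemma \ref{count} gives $d\geq n(r-1)$.

Now suppose that $\varphi(E_1)$ is a prime divisor $\Delta\subset X$ independent of $b$. Let $W$ be the space of rational vector fields which are regular along all prime divisors of $X$ other than $\Delta$. We claim that
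\begin{equation}\label{boundW}
\dim W\leq d+n.
\end{equation}
On $Y$, a field $\xi\in W$ has poles only along $\Delta$ and the $E_j$. So $(\varphi^{-1})_*\xi$ has poles only along $E_1$ and the $\varphi^{-1}(E_j)$. Each $\varphi^{-1}(E_j)$ is either exceptional over $X$, or a divisor of $X$ independent of $b$, which then misses $p_1$. Therefore $(\varphi^{-1})_*\xi$, viewed on $X$, is regular at $p_1$. Evaluating it there defines a linear map $W\to T_{p_1}X$. If $\xi$ is in the kernel, then $(\varphi^{-1})_*\xi$ is regular along $E_1$. So $\xi$ is regular along $\Delta$ and lies in $H^0(X,T_X)$. This proves \eqref{boundW}.

The space $W$ does not depend on $b$, and no $p_k$ lies on $\Delta$. By Lemma \ref{poles}, $\xi_v$ lies in $W$, has value $v$ at $p_1$, and vanishes at $p_2,\dots,p_r$. Lemma \ref{count} gives $\dim W\geq nr$. So again $d\geq n(r-1)$.
\end{proof}

\section{Very general blow ups of varieties fibred over a curve}\label{fibred}
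In this section $\pi\colon X\dashrightarrow C$ is a dominant rational map to a smooth projective curve of genus $g\geq1$, whose general fibre is a rational variety. Let $S\subset C$ be the finite set of points over which the number of prime divisors of $X$ is different from one. Put $z_i=\pi(p_i)$, and let $F_i$ be the prime divisor of $X$ over $z_i$. The prime divisors of $Y$ over $z_i$ are $E_i$ and $F_i$.

Fix a family of symmetries. Every rational map from a rational variety to $C$ is constant, so $\varphi_b$ induces an automorphism $\overline\varphi_b$ of $C$.

\begin{lemma}\label{base}
Let $r\geq2$. Then $\overline\varphi_b=\id$, except possibly when $r=2$, $g=1$ and $S=\varnothing$.
\end{lemma}
\begin{proof}
The map $\varphi_b$ permutes the prime divisors of $Y$, so $\overline\varphi_b$ preserves $S\cup\{z_1,\dots,z_r\}$. Thus for each $i$, either $\overline\varphi_b(z_i)$ is a fixed element of $S$, or it equals $z_{\sigma(i)}$ for a fixed index $\sigma(i)$. The points $z_1,\dots,z_r$ vary independently.

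If $g\geq2$, then $\overline\varphi_b$ does not depend on $b$. This forces $\overline\varphi_b(z_i)=z_i$, hence $\overline\varphi_b=\id$.

If $g=1$, write $\overline\varphi_b(z)=\gamma(z)+\tau_b$, with $\gamma$ a fixed automorphism of the group $C$. For each $i$ we have
\[
\tau_b=s-\gamma(z_i)\ \text{ for some } s\in S,\qquad\text{or}\qquad \tau_b=z_{\sigma(i)}-\gamma(z_i).
\]
If $\gamma=\id$ and $\sigma(i)=i$ for some $i$, then $\overline\varphi_b=\id$. Otherwise, for every $i$, the point $\tau_b$ depends nontrivially on $z_i$ and on at most one other $z_j$. Hence $r=2$, and $\sigma$ exchanges $1$ and $2$. Then $\overline\varphi_b$ preserves $S$ while $\tau_b$ is nonconstant, so $S=\varnothing$.
\end{proof}

If $\overline\varphi_b=\id$, then $\varphi_b(E_i)\in\{E_i,F_i\}$ for all $i$. If moreover the family is nontrivial and $r>d$, then by Lemma \ref{fixed} we may assume that $\varphi_b(E_1)=F_1$. In that case Lemma \ref{poles} gives the following.
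\begin{itemize}
\item[$(*)$] For $0\neq v\in T_{p_1}X$, the field $\xi_v$ is tangent to the fibres of $\pi$. It has simple poles along $E_1$ and $F_1$ and no other poles on $Y$. In particular it vanishes at $p_2,\dots,p_r$.
\end{itemize}

\begin{proposition}\label{curve}
For $r\gg0$, every family of symmetries is trivial.
\end{proposition}
\begin{proof}
Choose a very ample divisor $A$ such that each general fibre of $\pi$ is contained in a member of $|A|$. Put $d'=h^0(X,T_X\otimes\OO_X(A))\geq d$, and let $r>\max(d',2)$. If the family is nontrivial, then $(*)$ holds by Lemma \ref{base}.

Fix $p_1$, and let $W$ be the space of vector fields on $X$ with at most a simple pole along $F_1$ and no other poles. Then $\dim W\leq d'$. On the other hand, $(*)$ and Lemma \ref{count}, applied to the general points $p_2,\dots,p_r$, give $\dim W\geq r$. This is a contradiction.
\end{proof}

\begin{proposition}\label{ruled}
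Suppose that $X$ is a smooth surface and $r>\max(d,1)$. If there is a nontrivial family of symmetries, then $r=2$, $g=1$ and $X\cong\Sym^2C$.
\end{proposition}
\begin{proof}
We first show that $r=2$, $g=1$ and $S=\varnothing$. By Lemma \ref{base}, we may assume that $\overline\varphi_b=\id$, and hence that $(*)$ holds.

Let $X\to\PP(\mathcal{V})$ be a relatively minimal model over $C$. Let $\g$ be the direct image on $C$ of the sheaf of vector fields on $X$ tangent to the fibres. It is a rank $3$ subsheaf of $\g_0=\mathfrak{sl}(\mathcal{V})$. A vector field lifts to a blow up only if it vanishes at the centre, so $\g=\g_0$ if and only if $S=\varnothing$. The trace form gives
\[
\g\subset\g_0\cong\g_0^*\subset\g^*,\qquad \deg\g\leq\deg\g_0=0.
\]

By $(*)$, $\xi_v$ is a section of $\g\otimes\OO_C(z_1)$. Choose coordinates $(z,y)$ centred at $p_1$, with $z$ a coordinate on $C$, and write
\[
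\xi_v=\bigl(z^{-1}a_v(y)+\text{regular terms}\bigr)\partial_y.
\]
The polar part $a_v(y)\partial_y$ lies in $H^0(F_1,T_{F_1})\cong\mathfrak{sl}_2$, and it is nonzero for $v\neq0$. In the chart $y=zt$ of $Y$ we have $\xi_v=(z^{-2}a_v(0)+O(z^{-1}))\partial_t$. Since the pole along $E_1$ is simple, $a_v(0)=0$. So these polar parts fill the two dimensional space of vector fields on $F_1$ vanishing at $p_1$.

For general $z_1$, this holds for two different points $p_1$ of $F_1$. Hence every element of $\mathfrak{sl}_2$ is the polar part of a section of $\g\otimes\OO_C(z_1)$, and
\begin{equation}\label{three}
h^0(\g\otimes\OO_C(z_1))=h^0(\g)+3.
\end{equation}
By Riemann--Roch and Serre duality, \eqref{three} says that all sections of $\omega_C\otimes\g^*$ vanish at the general point $z_1$. So $H^0(\omega_C\otimes\g^*)=0$, that is, $H^1(\g)=0$. As $\omega_C$ has a nonzero section and $\g\subset\g^*$, we also get $H^0(\g)=0$. Thus
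\[
0=\chi(\g)=\deg\g+3(1-g),
\]
which forces $g=1$ and $\g=\g_0$, so $S=\varnothing$. Moreover $h^0(\g\otimes\OO_C(z_1))=3$ by \eqref{three}. Now $(*)$ and Lemma \ref{count} give $3\geq(r-1)+2$, so $r=2$.

Thus $X$ is a $\PP^1$-bundle over an elliptic curve, and $d<r=2$. By \cite{At,Ma}, the only such surface with $d\leq1$ comes from an indecomposable bundle of odd degree, and it is $\Sym^2C$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}
\begin{proof}[Proof of Theorem \ref{B}]
By Lemma \ref{spread}, we must show that every family of symmetries is trivial. If $X$ is not covered by rational hypersurfaces, then no $E_i$ moves and Theorem \ref{aux} applies. This proves (1).

For (2), we may therefore assume that $X$ is covered by rational hypersurfaces. The base of the maximal rationally connected fibration of $X$ has positive dimension, and it is not uniruled by \cite{GHS}. So a general hypersurface in the covering family is mapped to a point. Hence the base is a curve of positive genus and the general fibre is rational. Proposition \ref{curve} finishes the proof.
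\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Automorphisms lift faithfully to normalizations and to minimal resolutions of surfaces, and both constructions commute with blowing up general points. So we may assume that $X$ is normal, and smooth if $n=2$. Passing to the minimal resolution does not increase $d$. The symmetric square of an elliptic curve has no negative curves, so it is not the resolution of a singular normal surface.

By Lemma \ref{spread}, it suffices to consider a family of symmetries in which all $\varphi_b$ are automorphisms.

\noindent\textbf{Case 1:} $n\geq3$.

A \emph{$(-1)$-hypersurface} is a divisor in the smooth locus which is isomorphic to $\PP^{n-1}$ and has normal bundle $\OO(-1)$. By \cite[Lemma 2.2]{Sa}, a normal projective variety of dimension $\geq3$ has only finitely many of them, and they are pairwise disjoint. So $\varphi_b^{\pm1}(E_i)$ either equals some $E_j$, or is disjoint from all $E_j$. In the latter case it is one of the finitely many $(-1)$-hypersurfaces of $X$. Hence no $E_i$ moves, and Theorem \ref{aux} applies.

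\noindent\textbf{Case 2:} $X$ is a non-uniruled surface.

No $E_i$ moves, and Theorem \ref{aux} applies again.

\noindent\textbf{Case 3:} $X$ is a uniruled surface.

Since $X$ is not rational, it is ruled over a curve of positive genus. Apply Proposition \ref{ruled}.

The optimality statements are proved in the two remarks below.
\end{proof}

\begin{remark}
The bound $r>\max(d,1)$ cannot be lowered for any $n$ and $d$.

For $d=0$, let $X$ be the blow up of an abelian $n$-fold at the origin. The involution $x\mapsto p_1-x$ exchanges $0$ and $p_1$, so it lifts to the blow up of $X$ at $p_1$.

For $d\geq1$, let $L$ be a line bundle of positive degree with $h^0(L)=d$ on a curve $C$ of genus $2$. Let $P$ be the $\PP^1$-bundle obtained by adding a section at infinity to the total space of $L$. With $y$ the fibre coordinate of $L$, the vector fields on $P$ are the $(cy+s)\partial_y$ with $c\in\mathbb{C}$ and $s\in H^0(L)$.

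Let $z$ be a local coordinate on $C$. Blow up the point $z=y^{-1}=0$, and then the two points $t=\pm1$ of the exceptional curve, where $t=(yz)^{-1}$. Call the result $X'$. We have
\[
(cy+s)\partial_y=-(ct+szt^2)\partial_t,
\]
and this field lifts to $X'$ if and only if $c=0$. So $h^0(T_{X'})=d$.

For $s\in H^0(L)$, the involution $y\mapsto 2s-y$ acts on the first exceptional curve by $t\mapsto -t$, so it lifts to $X'$. Any $d$ general points lie on the graph of some $s$, and they are fixed by the corresponding involution. It therefore lifts to their blow up. In dimension $n$, take $X=X'\times C^{n-2}$.
\end{remark}

\begin{remark}
Let $X=\Sym^2C$ with $C$ elliptic, ruled over $C$ by the sum map. Here $d=1$. A general point $p_1=\{a,a'\}$ is the transversal intersection of the sections $\{\{a,x\}:x\in C\}$ and $\{\{a',x\}:x\in C\}$, both of self-intersection $1$. The elementary transformation at $p_1$ turns them into disjoint sections of self-intersection $0$ of a ruled surface $X'$.

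The complement $G$ of these sections is a $\mathbb{G}_m$-bundle of degree $0$ over $C$. So it is a commutative algebraic group, and its translations and its inversion extend to $X'$. The blow up of $X$ at general points $p_1,p_2$ is the blow up of $X'$ at two points $q,p_2\in G$. The involution $x\mapsto q+p_2-x$ exchanges them, so it lifts to this blow up.
\end{remark}

\section{Rational surfaces}
In this section $X$ is a smooth projective rational surface. We prove Theorem \ref{C}.

\subsection{Automorphisms of zero entropy}
Let $r\geq3\rho+2d+14$, and let $\rho'=\rho+r$ be the Picard rank of $Y$. As $r>d$, Lemma \ref{count} gives $H^0(T_Y)=0$ for general $p$. As $Y$ is rational, $H^2(T_Y)=0$. So $h^1(T_Y)=2\rho'-10$ by Riemann--Roch. At every $p\in U_r$, the Kodaira--Spencer map $\kappa$ of $\mathcal{Y}\to U_r$ fits into an exact sequence
\[
H^0(X,T_X)\longrightarrow\bigoplus_iT_{p_i}X\xrightarrow{\ \kappa\ }H^1(Y,T_Y).
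\]
Hence $\dim\ker\kappa\leq d$.

Since $H^0(T_Y)=0$, the kernel of the action of $\Aut(Y)$ on $\Pic Y$ is finite. By Gizatullin's theorem \cite{Gi,Gr2}, an automorphism whose action on $\Pic Y$ has infinite order and spectral radius $1$ preserves a genus one fibration. Passing to powers, we see that it suffices to exclude, for very general $p$:
\begin{enumerate}
\item[(a)] involutions;
\item[(b)] automorphisms of odd prime order;
\item[(c)] automorphisms of infinite order preserving a genus one fibration.
\end{enumerate}

\begin{lemma}
For very general $p$, the surface $Y$ has no involution.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{spread} gives a family of involutions. Then $\varphi=\varphi_b$ fixes the image of $\kappa$ pointwise, so $\dim H^1(T_Y)^\varphi\geq2r-d$.

Suppose that $\varphi$ has $m$ isolated fixed points, and fixed curves $\Gamma_j$ of genus $g_j$. The holomorphic Lefschetz formula \cite{AS} for $\OO_Y$ and for $T_Y$ gives
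\[
4=m+\sum_j(2-2g_j+\Gamma_j^2),\qquad
-2\tr\bigl(\varphi\,|\,H^1(T_Y)\bigr)=-m+\sum_j(2-2g_j-\Gamma_j^2).
\]
Adding these, we find that the trace is $2+\sum_j(2g_j-2)$. Therefore
\[
\dim H^1(T_Y)^\varphi=\rho'-4+\sum_j(g_j-1).
\]
By the Smith inequality \cite[Chapter III]{Br}, the total mod $2$ Betti number of the fixed locus is at most that of $Y$. So $\sum_j(2g_j+2)\leq\rho'+2$, and hence $\sum_j(g_j-1)\leq\rho'/2-1$. We obtain $2r-d\leq 3\rho'/2-5$, that is, $r\leq3\rho+2d-10$. This is a contradiction.
\end{proof}

\begin{lemma}\label{moduli}
The rational surfaces of Picard rank $\rho'$ with an automorphism of type \textup{(b)} or \textup{(c)} belong to countably many algebraic families with bases of dimension $\leq\rho'+15$.
\end{lemma}
\begin{proof}
Let $(Y,\varphi)$ be such a pair. We choose an equivariant birational morphism $Y\to Y_0$ as follows.

In case (b), run the equivariant minimal model program. By \cite{Is}, the resulting $Y_0$ is a del Pezzo surface, or a conic bundle in which the two components of each singular fibre are exchanged by a power of $\varphi$. As $\varphi$ has odd order, such a conic bundle is a Hirzebruch surface $\mathbb{F}_a$. In case (c), let $Y_0$ be the relatively minimal model of the fibration, and replace $\varphi$ by a power preserving each exceptional curve of $Y\to Y_0$.

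Let $\rho_0$ be the Picard rank of $Y_0$. The pairs $(Y_0,\varphi)$ belong to countably many families of dimension $\leq\rho_0+15$, for the following reasons.
\begin{itemize}
\item The linear algebraic group $\Aut(\mathbb{F}_a)$ has only countably many conjugacy classes of elements of finite order.
\item A del Pezzo surface other than $\mathbb{F}_0$ is the blow up of $\PP^2$ at $\rho_0-1\leq8$ points, and $h^0(T_{Y_0})\leq8$. This gives at most $2(\rho_0-1)+8\leq\rho_0+15$ parameters.
\item In case (c), $\rho_0=10$ and $-K_{Y_0}$ is nef. So $Y_0$ is obtained by eight blow ups from some $\mathbb{F}_a$ with $a\leq2$, and $h^0(T_{Y_0})\leq7$. This gives at most $16+7$ parameters.
\end{itemize}

We recover $Y$ from $Y_0$ by successively blowing up fixed points and, in case (b), free orbits. As $\varphi\neq\id$, a fixed point adds at most one parameter, and it raises the Picard rank by one. A free orbit adds two parameters, and it raises the Picard rank by at least three. The lemma follows.
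\end{proof}

\begin{proof}[Proof of Theorem \ref{C}\textup{(1)}]
It remains to exclude (b) and (c). Let $(Z_m)_{m\in M}$ be one of the families in Lemma \ref{moduli}. The set of pairs $(p,m)$ with $Y_p\cong Z_m$ is a countable union of constructible sets. We must show that none of them dominates $U_r$.

If one does, then some fibre of it over $M$ contains a subvariety of $U_r$ of dimension $\geq2r-\dim M$. The surfaces $Y_p$ are all isomorphic along this subvariety, so $\kappa$ vanishes on its tangent space at a general point. Hence $2r-d\leq\dim M\leq\rho+r+15$. This gives $r\leq\rho+d+15$, a contradiction.
\end{proof}

\subsection{Surfaces with a smooth anticanonical curve}
Let $D\in|-K_X|$ be smooth and irreducible, hence of genus one, and let $r\geq\max(K_X^2,d+1,2)$. Consider a family of symmetries consisting of automorphisms, and let $U\subset U_r$ be the open image of $B$. The action $w=(\varphi_b)_*$ on
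\[
\Pic Y=\Pic X\oplus\bigoplus_i\mathbb{Z}E_i
\]
does not depend on $b$. By Lemmas \ref{spread} and \ref{fixed}, Theorem \ref{C}(2) follows once we show that $w(E_i)=E_i$ for all $i$. Either $r=K_X^2$ or $r>\max(K_X^2,1)$, and we treat these two cases in turn.

\begin{proposition}
If $r=K_X^2$, then $w(E_i)=E_i$ for all $i$.
\end{proposition}
\begin{proof}
We have $h^0(-K_X)=r+1$, so there is a unique anticanonical curve $D_p$ through general points $p_1,\dots,p_r$. Counting dimensions, we see that $D_p$ is a general member of $|-K_X|$, hence smooth, and that the points are general on it. For very general $p$ it follows that
\begin{equation}\label{indep}
\beta\in\Pic Y,\quad \beta|_{D_p}\sim0\quad\Longrightarrow\quad\beta\cdot E_i=0\ \text{ for all } i.
\end{equation}
In particular, $K_Y|_{D_p}$ is a non-torsion point of $\Pic^0(D_p)$.

The automorphism $\varphi_b$ preserves $D_p$ and fixes this point. A nontrivial automorphism of the group $\Pic^0(D_p)$ fixes only torsion points, so $\varphi_b$ acts trivially on $\Pic^0(D_p)$. By \eqref{indep}, $(w\beta-\beta)\cdot E_i=0$ for all $\beta\in K_Y^\perp$. Hence $w^{-1}(E_i)=E_i+cK_Y$ for some $c\in\mathbb{Q}$. Taking self-intersections and using $K_Y^2=0$, we get $c=0$.
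\end{proof}

From now on let $k=\max(K_X^2,1)$ and $r>k$. By contracting $(-1)$-curves if necessary, we obtain a birational morphism $X\to X_1$ with $K_{X_1}^2=k$. It maps $D$ isomorphically onto an anticanonical curve, which we also call $D$.

Let $V$ be the set of tuples $p'=(p_2,\dots,p_r)$ of distinct points outside the exceptional locus of $X\to X_1$. For $p'\in V$, let $Z=Z_{p'}$ be the blow up of $X_1$ at $p_2,\dots,p_{k+1}$, and put $f=-K_Z$. Then $f^2=0$. There is a birational morphism $Y_p\to Z_{p'}$, by which we regard $\Pic Z$ as a subgroup of $\Pic Y$.

\begin{lemma}\label{infinite}
For very general $q\in D^{r-1}$, the surface $Z_q$ has infinitely many $(-1)$-curves.
\end{lemma}
\begin{proof}
The strict transform of $D$ is irreducible of class $f$, so $f$ is nef. Hence every negative curve is a $(-1)$-curve or a $(-2)$-curve. A $(-2)$-curve is disjoint from $D$, so its class restricts trivially to $D$. As $q$ is very general, this class is orthogonal to $E_2,\dots,E_{k+1}$. It thus lies in the negative definite lattice $K_{X_1}^\perp\subset\Pic X_1$. So the reflections in the $(-2)$-curves generate a finite group.

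There are infinitely many classes $N$ with $N^2=K_Z\cdot N=-1$, for example $E_2+\gamma-\tfrac12\gamma^2f$ with $\gamma$ orthogonal to $E_2$ and $f$. In each orbit of the finite group, a class of smallest degree with respect to an ample divisor is nonnegative on all $(-2)$-curves. It suffices to show that such a class $N$ is the class of a $(-1)$-curve.

By Riemann--Roch $N$ is effective. So $N\cdot\Gamma<0$ for some negative curve $\Gamma$, which must be a $(-1)$-curve. Then $N-\Gamma$ is orthogonal to $f$, and $(N-\Gamma)^2=-2-2N\cdot\Gamma\geq0$. By the Hodge index theorem, $N-\Gamma$ is a multiple of $f$. Finally $N^2=-1$ gives $N=\Gamma$.
\end{proof}

\begin{proposition}
If $r>k$, then $w(E_i)=E_i$ for all $i$.
\end{proposition}
\begin{proof}
By symmetry it suffices to treat $i=1$. Fix $q$ as in Lemma \ref{infinite} and an ample class $H$ on $Z_q$. Let $N$ run through an infinite sequence of distinct classes of $(-1)$-curves on $Z_q$. Then $N\cdot H\to\infty$. Every limit point of $N/(N\cdot H)$ is isotropic and orthogonal to $f$, so
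\begin{equation}\label{limit}
\frac{N}{N\cdot H}\longrightarrow\frac{f}{f\cdot H}.
\end{equation}
Write $N=A-\sum_{j\geq2}m_jE_j$ with $A\in\Pic X$. Since $f\cdot E_2=1$, \eqref{limit} gives $m_2/(N\cdot H)\to1/(f\cdot H)$. We may assume that $m_2>0$.

\emph{Step 1: a $(-2)$-class that becomes effective.}
Since $(-1)$-curves deform, the set $V_N$ of those $p'\in V$ for which $N$ is the class of a $(-1)$-curve $N_{p'}\subset Z_{p'}$ is open. It contains $q$. Let $\Delta_N$ be the set of $p\in U_r$ such that $p'\in V_N$, and $p_1$ lies on $N_{p'}$ and outside the exceptional locus of $X\to X_1$.

The closures of the $\Delta_N$ are distinct irreducible hypersurfaces in $X^r$. So, after discarding finitely many $N$, we may assume that every $\Delta_N$ meets $U$.

Put $\alpha=N-E_1$, so that $K_Y\cdot\alpha=0$. For $p\in\Delta_N$, the class $\alpha$ is represented on $Y_p$ by an effective divisor whose components are rational curves. Applying the automorphisms $\varphi_b$, we see that the same holds for $w\alpha$ when $p\in\Delta_N\cap U$. A limit of such divisors again has rational components \cite[II.2]{Kol}. So it holds for $w\alpha$ at every $p\in\Delta_N$.

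\emph{Step 2: specializing to $D$.}
Let $p'\in D^{r-1}$ be general, and let $p_1$ be the point where $N_{p'}$ meets $D$. On $D$ we have
\begin{equation}\label{p1}
p_1\sim A|_D-\sum_{j\geq2}m_jp_j.
\end{equation}
As $m_2>0$, the point $p_1$ varies with $p'$ and differs from $p_2,\dots,p_r$. Hence $p\in\Delta_N$.

On $Y_p$ the strict transform of $D$ is anticanonical and is not rational. So it is not a component of the divisor representing $w\alpha$ in Step 1. Their intersection number is $0$, so they are disjoint and $w\alpha|_D\sim0$.

Write $w\alpha=A'-\sum_in_iE_i$ with $A'\in\Pic X$. Then $A'|_D\sim\sum_in_ip_i$. Substituting \eqref{p1} and varying $p'$, we get
\begin{equation}\label{prop}
n_j=n_1m_j\qquad\text{for all } j\geq2.
\end{equation}
Moreover $n_1\neq0$. Otherwise $w\alpha=A'$ by \eqref{prop}, and this class would be effective on $X$. Then $\alpha$ would be effective on $Y_p$ for all $p\in U$. This is false, because $|N|$ has a single member and a general $p_1$ does not lie on it.

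\emph{Step 3: letting $N$ vary.}
Take $b$ general, and let $G_i=\varphi_b^{-1}(E_i)$. This is a $(-1)$-curve on $Y$ whose class does not depend on $N$, and
\[
n_i=\alpha\cdot G_i=N\cdot G_i-E_1\cdot G_i.
\]
By \eqref{limit}, $n_2=O(N\cdot H)$. So $n_1=n_2/m_2$ is bounded, and therefore $N\cdot G_1$ is bounded. Using \eqref{limit} again, we get $f\cdot G_1=0$.

Now $K_Y=-f+R$, where $R$ is effective and exceptional for $Y\to Z$. Thus $R\cdot G_1=K_Y\cdot G_1=-1$, so $G_1$ is contracted by $Y\to Z$. It follows that $N\cdot G_1=0$ and $E_1\cdot G_1=-n_1\neq0$. But $E_1$ is a connected component of the exceptional locus of $Y\to Z$. Hence $G_1=E_1$.
\end{proof}

This completes the proof of Theorem \ref{C}.

\section{An application}\label{application}
Let $C$ be an elliptic curve. In \cite[\S6]{Sa}, blowing up $C\times C$ at many very general points gives a surface with infinitely many elliptic fibrations and no nontrivial automorphism. By Theorem \ref{A}, three points are enough. Two are not, because $x\mapsto p_1+p_2-x$ lifts to the blow up.

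Theorem \ref{B} gives similar examples for pseudoautomorphisms in every dimension. Let $X$ be a simply connected smooth projective variety of dimension $\geq 2$ with trivial canonical bundle. It is not uniruled and has no vector fields. So its blow up at two very general points has no nontrivial pseudoautomorphism, even when the group of birational self-maps of $X$ is infinite.

\end{document}
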